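\documentclass[11pt]{amsart}
\usepackage{paralist, amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mS}{\mathcal{S}}

\title[Braid orbits and connectedness of Hurwitz spaces]{Braid orbits for the factorizations of the long cycle and connectedness of Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to deformation the branched covers of the sphere of degree $n$ having any number of special fibers of prescribed types, together with $j$ simple branch points. Kulikov proved that the covers with monodromy group $S_n$ form a connected family when $j\geq 3(n-1)$. We prove this as soon as $j\geq \ell+3$, where $\ell$ is the number of points in the smallest fiber, and as soon as $j\geq \ell+1$ in genus zero. The special branch points can be kept fixed during the deformation. For the factorizations of the long cycle, four transpositions therefore suffice, whatever the degree, the genus and the other factors. For Thom's problem of the topological classification of polynomials, it follows that an indecomposable polynomial with two simple critical values is determined by its passport. The proof rests on a connectivity theorem for constellations with a bounded number of faces.
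\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The factorizations of the long cycle $(1,2,\ldots,n)$ into factors of given cycle types encode the branched covers of the sphere with a totally ramified point. In genus zero they encode complex polynomials. Their enumeration is well understood through Jackson's formula \cite{Ja} and its refinement by Bernardi and Morales \cite{BM}. These numbers are degrees of Hurwitz spaces over spaces of branch points. They do not tell how many components the Hurwitz spaces have, that is, which factorizations describe topologically equivalent covers. This question goes back to Clebsch and Hurwitz \cite{Cl,Hu} and, for polynomials, to Thom \cite{Th}.

We answer it for the factorizations which generate $S_n$ and have at least four transpositions among their factors, or at least two in genus zero. The method applies to all covers of the sphere: the long cycle can be replaced by any permutation, at the cost of one transposition for each additional cycle.\\

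\noindent \textbf{Connectedness of Hurwitz spaces.}
Throughout, $n\geq 2$. For a partition $\la$ of $n$ we write $\ell(\la)$ for its number of parts, $\gcd(\la)$ for their greatest common divisor, and $v(\la)=n-\ell(\la)$.

\begin{definition}
A \emph{passport} $\Pi=(\la^{(1)},\ldots,\la^{(k)};j;\nu)$ consists of partitions $\la^{(1)},\ldots,\la^{(k)},\nu$ of $n$ and an integer $j\geq 0$ such that
\begin{equation}\label{eq:RH}
v(\la^{(1)})+\cdots+v(\la^{(k)})+j+v(\nu)=2n-2+2g
\end{equation}
for an integer $g\geq 0$, called the \emph{genus}. A \emph{factorization} of passport $\Pi$ is a tuple $(\si_1,\ldots,\si_k,t_1,\ldots,t_j,\pi)$ in $S_n$ with product $1$, where $\si_i$ has cycle type $\la^{(i)}$, each $t_i$ is a transposition, and $\pi$ has cycle type $\nu$. It is \emph{full} if it generates $S_n$.
\end{definition}

Fix distinct points $z_1,\ldots,z_k\in\CC$. The \emph{Hurwitz space} $\mH(\Pi)$ parametrizes the connected covers of the Riemann sphere with profile $\la^{(i)}$ over $z_i$, profile $\nu$ over $\infty$, and $j$ further branch points, all simple. Only the last $j$ points are allowed to move. Moving them defines an \emph{equivalence} of factorizations, described in Section~\ref{sec:def}. The components of $\mH(\Pi)$ are the equivalence classes of transitive factorizations, up to conjugation; see \cite[Chapter 5]{LZ}.

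\begin{thm}\label{thm:main}
Let $\Pi$ be a passport and let $\ell=\ell(\nu)$. Assume one of the following:
\begin{compactitem}
\item[(i)] $j\geq \ell+1$ and $g=0$,
\item[(ii)] $j\geq \ell+1$ and $\gcd(\nu)=1$,
\item[(iii)] $j\geq \ell+3$.
\end{compactitem}
If $g=0$ and some prime divides all the parts of $\nu$ and all the parts of one of the $\la^{(i)}$, then there is no full factorization of passport $\Pi$. In every other case the full factorizations form exactly one equivalence class, so that $\mH(\Pi)$ has exactly one component with monodromy group $S_n$.
\end{thm}

Clebsch and Hurwitz treated covers with simple branching only. Covers with one special fiber were classified by Kluitmann \cite{Kl} and Natanzon \cite{Na}, and covers with two special fibers by Wajnryb \cite{Wa}. For an arbitrary number of special fibers, the closest result we know is Kulikov's theorem \cite{Ku}, which gives connectedness for monodromy $S_n$ when $j\geq 3(n-1)$. The hypothesis of Theorem~\ref{thm:main} does not involve the degree. Even its weakest instance, where $\nu=(1,\ldots,1)$, lowers Kulikov's bound to $n+1$.

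The companion question, whether a cover with a given passport exists at all, has been answered when $\ell=1$ \cite{Th,EKS}, when $\ell=2$ (see \cite{BP}), in prime degree \cite{SWZ}, and by Wei in genus zero when there are more than $\ell+1$ branch points (see \cite{WXZ}). These results do not address the number of components.

Taking $\nu=(n)$ in Theorem~\ref{thm:main} gives the statement announced above.

\begin{corollary}\label{cor:cycle}
Fix a list of cycle types in which the type of a transposition occurs at least four times, or at least twice if the genus is zero. All the factorizations of $(1,2,\ldots,n)$ into factors of these types which generate $S_n$ lie in one orbit of the braid group.
\end{corollary}

\noindent \textbf{Topological classification of polynomials.}
Two polynomials are \emph{topologically equivalent} if they differ by orientation preserving homeomorphisms of the source and of the target. The list of profiles over the critical values, also called the passport, is an invariant. So is the property of being \emph{indecomposable}, that is, not a composition of two polynomials of smaller degrees.

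Khovanskii and Zdravkovska \cite{KZ} showed that the passport is a complete invariant when not too many critical points share their critical value with another one. It is not complete in general, even among indecomposable polynomials; see \cite{JZ} and \cite[Chapter 5]{LZ}. Bogatyrev and Gendron \cite{BG} settled the case arising from the Pell--Abel equation, where two finite fibers have parts $1$ and $2$ and the others are simple. The next result allows arbitrary fibers.

\begin{corollary}\label{cor:poly}
Two indecomposable polynomials with the same passport and with at least two simple critical values are topologically equivalent. In particular, a polynomial of degree $n$ with more than $n/2$ finite critical values is determined topologically by its passport.
\end{corollary}

In genus zero we can describe the other components too. Let $f\in\mH(\Pi)$. The normal closure of $t_1,\ldots,t_j$ in the monodromy group defines a system of blocks, hence a decomposition $f=Q\circ R$ in which $Q$ is branched only over $Z=\{z_1,\ldots,z_k,\infty\}$. We call it the \emph{canonical decomposition}. It is unique up to a M\"obius transformation between $R$ and $Q$.

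\begin{thm}\label{thm:rational}
Assume that $g=0$ and $j>\ell(\nu)$. Two rational functions in $\mH(\Pi)$ lie in the same component if and only if they have canonical decompositions $Q\circ R$ and $Q\circ R'$ with the same $Q$, in which $R$ and $R'$ have the same profile over every point of $Q^{-1}(Z)$.
\end{thm}

We do not solve Thom's problem in full. Polynomials with no simple critical value are not covered, and those with exactly one are covered only in prime degree (see the end of Section~\ref{sec:orbits}). We also do not know whether $\ell+3$ can be replaced by $\ell+1$ in case (iii).\\

\noindent \textbf{Constellations and their completions.}
We cut a factorization into two parts. The tuple $(\si_1,\ldots,\si_k)$ is a constellation, possibly disconnected, and the tuple $(t_1,\ldots,t_j,\pi)$ completes it. When the second part is transitive, the constellation has few faces, and a transposition travelling through it modifies it by small switches. These switches connect all constellations with few faces. The difficulty is arithmetic: a completion carries a grading modulo some integer, and a switch is available only if it respects the grading. We remove this obstruction one prime at a time.

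Similar switches have been studied for unicellular maps \cite{Sa}, and framings at zeros and poles for meromorphic differentials \cite{Bo}. Our induction uses folds in the sense of Stallings \cite{St}.\\

\noindent \textbf{Outline.}
Section~\ref{sec:def} contains the definitions and a lemma on travelling transpositions. Section~\ref{sec:transitive} shows that the second part of a full factorization can be made transitive. Section~\ref{sec:gradings} classifies completions of genus zero and one. Section~\ref{sec:switches} proves the connectivity theorem for constellations. Theorem~\ref{thm:main} is proved in Section~\ref{sec:orbits}, and its consequences in Section~\ref{sec:poly}.

\section{Definitions}\label{sec:def}
Permutations act on $[n]=\{1,\ldots,n\}$ on the right, so $x^{\al\beta}=(x^\al)^\beta$, and we write $\al^\beta=\beta^{-1}\al\beta$. Multiplying a permutation by a transposition $(x\,y)$ \emph{joins} two cycles or \emph{cuts} one, according to whether $x$ and $y$ lie in different cycles or in the same cycle. A group generated by transpositions is the product of the symmetric groups of its orbits. We use the following classical fact.

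\begin{lemma}[{Edmonds, Kulkarni and Stong \cite[Section 4]{EKS}}]\label{lem:EKS}
Let $\ga\in S_n$ have $c$ cycles and let $\la$ be a partition of $n$. There is a permutation $\si$ of type $\la$ such that $\ga\si$ has exactly $c-v(\la)$ cycles if this number is positive, and at most two cycles otherwise.
\end{lemma}

\noindent \textbf{Moves.}
We consider tuples of permutations in which certain transpositions are declared \emph{mobile}. In a factorization these are $t_1,\ldots,t_j$. A \emph{move} carries a mobile transposition $t$ past an adjacent entry, in one of two ways:
\begin{equation}\label{eq:moves}
(\al,t)\longleftrightarrow (t,\al^t),\qquad\qquad (t,\al)\longleftrightarrow(\al,t^\al).
\end{equation}
The first kind leaves $t$ unchanged, and the second kind leaves $\al$ unchanged. Tuples related by a sequence of moves are \emph{equivalent}, written $\sim$. Moves preserve the product, the generated group, and the order and cycle types of the entries which are not mobile. We may \emph{freeze} a mobile transposition, that is, decide to treat it as one of the $\si_i$.

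\begin{lemma}\label{lem:travel}
Let $(\al_1,\ldots,\al_r,t)$ be a tuple in which only $t$ is mobile. The values taken by the mobile entry in equivalent tuples generate the normal closure of $t$ in $\langle\al_1,\ldots,\al_r,t\rangle$. Each of these values occurs in every position.
\end{lemma}

\begin{proof}
The last assertion follows from moves of the first kind. Let $N$ be the group generated by the values. They are conjugates of $t$ in the group generated by the tuple, so it suffices to show that each $\al_i$ normalizes $N$.

Suppose that a value $s$ is adjacent to an entry $\al$. We claim that $s^\al\in N$. If $s$ is on the left of $\al$, then $s^\al$ is a value. If $s$ is on the right, then $(\al,s)\sim(s,\al^s)\sim(\al^s,(s^\al)^s)$, and again $s^\al\in N$.

Since $\al^s=\al\, s^\al s$, it follows that moves do not change the cosets $\al_iN$. Now any value $s$ occurs next to the $i$th entry which is not mobile, and this entry has the form $\al_iu$ with $u\in N$. Thus $s^{\al_iu}\in N$, and so $s^{\al_i}\in N$.
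\end{proof}

\noindent \textbf{Constellations.}
A \emph{constellation} of type $(\la^{(1)},\ldots,\la^{(k)})$ is a tuple $H=(\si_1,\ldots,\si_k)$ of permutations of these cycle types. We do not require it to be transitive. Its \emph{faces} are the cycles of the product $\si_1\cdots\si_k$. Their number is at least $n-\sum_i v(\la^{(i)})$, and has the same parity.

\begin{corollary}\label{cor:travel}
Let $(H,t_1,\ldots,t_j,\pi)$ be a full factorization with $j\geq 1$. Let $T$ be a set of transpositions generating a group which contains $t_1,\ldots,t_j$. Then $S_n$ is generated by the transpositions $t'$ such that $(H,t)\sim(H',t')$ for some $t\in T$ and some $H'$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:travel} they generate a group which is normalized by $\langle H\rangle$ and contains the $t_i$. This group is normal in $\langle H,t_1,\ldots,t_j\rangle=S_n$ and contains a transposition.
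\end{proof}

\noindent \textbf{Completions and gradings.}
Let $\rho\in S_n$ have $c$ cycles. A \emph{completion} of $\rho$ is a transitive tuple $O=(t_1,\ldots,t_r,\pi)$ with product $\rho^{-1}$, where the $t_i$ are mobile transpositions and $\pi$ has type $\nu$. By the Riemann--Hurwitz formula,
\begin{equation}\label{eq:completion}
r=c+\ell(\nu)-2+2h
\end{equation}
for an integer $h\geq 0$, the \emph{genus} of the completion. It is \emph{planar} if $h=0$.

Let $d(\rho)$ be the greatest common divisor of the cycle lengths of $\rho$ and the parts of $\nu$. A \emph{grading of $\rho$ modulo $e$} is a map $\phi:[n]\to\ZZ/e\ZZ$ with $\phi(x^\rho)=\phi(x)+1$ for all $x$, considered up to an additive constant. When $e$ is not specified we take $e=d(\rho)$. Two gradings differ by a function which is constant on each cycle of $\rho$.

The \emph{index} of a completion is the number $e$ of orbits of the normal closure of $t_1,\ldots,t_r$ in $\langle O\rangle$. These orbits are permuted cyclically by $\rho$, and by $\pi$. Hence $e$ divides $d(\rho)$, and the orbits are the level sets of a grading modulo $e$, which we call the \emph{grading of $O$}. Equivalently, $e$ is the largest modulus of a grading preserved by all the $t_i$.

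\section{From factorizations to completions}\label{sec:transitive}
We say that a factorization $(H,O)$ is \emph{normal} if the tuple $O=(t_1,\ldots,t_j,\pi)$ is transitive, so that it is a completion of the product of $H$.

\begin{thm}\label{thm:normal}
If $j\geq\ell(\nu)$, every full factorization is equivalent to a normal one.
\end{thm}

The proof moves transpositions which are not needed for the connectivity of $O$. In this section $O=(t_1,\ldots,t_r,\pi)$ need not be transitive, and we consider equivalent tuples in which $\pi$ is in last position. The first entry of $O$ is \emph{spare} if deleting it does not change the orbits of $\langle O\rangle$. Let $N(O)$ be the group generated by the spare first entries of the tuples equivalent to $O$.

An orbit $\Omega$ of $\langle O\rangle$ is \emph{rich} if the number of $t_i$ supported on $\Omega$ is at least the number of cycles of $\pi$ in $\Omega$. This property is invariant under moves. A spare entry is always supported on a rich orbit.

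\begin{lemma}\label{lem:spare}
If $t_i$ is supported on a rich orbit $\Omega$, then $N(O)$ contains the normal closure of $t_i$ in $\langle O\rangle$.
\end{lemma}

\begin{proof}
We use induction on $r$. By Lemma~\ref{lem:travel}, it suffices to show that $s\in N(O)$ whenever $O\sim(s,O_1)$ with $s$ supported on $\Omega$. This is clear if $s$ is spare.

Otherwise $\Omega$ is the union of two orbits $\Omega_1,\Omega_2$ of $\langle O_1\rangle$, and $s=(x\,y)$ with $x\in\Omega_1$ and $y\in\Omega_2$. By counting, one of these orbits is rich for $O_1$, say $\Omega_1$. By induction $N(O_1)$ moves every point of $\Omega_1$. Therefore $O_1\sim(t,O_2)$, where $t$ is spare and moves $x$. We have
$$O\sim(s,t,O_2)\sim(t,s^t,O_2)\sim(t^s,s,O_2).$$
The groups $\langle O_2\rangle$ and $\langle O_1\rangle$ have the same orbits, and each of $s$ and $s^t$ connects $\Omega_1$ to $\Omega_2$. So $t$ and $t^s$ are spare in the last two tuples. Since $s$ and $t$ have exactly one point in common, $s\in\langle t,t^s\rangle\subseteq N(O)$.
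\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
In the given class, choose $(H_0,O_0)$ such that $\langle O_0\rangle$ has as few orbits as possible. Let $\mS$ be the set of factorizations obtained from it by repeating two operations:
\begin{compactitem}
\item[(a)] replace $O$ by an equivalent tuple;
\item[(b)] if $O=(t,O_1)$ with $t$ spare, replace $(H,t)$ by an equivalent tuple $(H',t')$.
\end{compactitem}
In (b), minimality forces $t'$ to be spare in $(t',O_1)$. Hence the orbits of $\langle O\rangle$ are the same throughout $\mS$. Let $N$ be the group generated by the spare first entries of $O$, for $(H,O)\in\mS$. It preserves these orbits. Since $j\geq\ell(\nu)$ there is a rich orbit, so $N\neq 1$ by Lemma~\ref{lem:spare}.

Let $(H,t,O_1)\in\mS$ with $t$ spare. By Lemmas~\ref{lem:travel} and~\ref{lem:spare}, $N$ contains the normal closures of $t$ in $\langle H,t\rangle$ and in $\langle t,O_1\rangle$. This gives the equalities of sets
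$$\langle H,t\rangle N=\langle H\rangle N,\qquad \langle t,O_1\rangle N=\langle O_1\rangle N.$$
Consequently the sets $\langle H\rangle N$ and $\langle O\rangle N$ are unchanged by (a) and (b).

Now let $\al$ belong to $\langle H_0\rangle$ or to $\langle O_0\rangle$, and let $t$ be a spare first entry of $O$ for some $(H,O)\in\mS$. We can write $\al=\beta u$, with $\beta$ in $\langle H\rangle$ or $\langle O\rangle$ and $u\in N$. Then $t^\al=(t^\beta)^u\in N$. Thus $N$ is normal in $\langle H_0,O_0\rangle=S_n$. As it contains a transposition, $N=S_n$, and $O_0$ is transitive.
\end{proof}

\section{From completions to gradings}\label{sec:gradings}

\begin{thm}\label{thm:gradings}
Let $\rho\in S_n$ have $c$ cycles, and let $\ell=\ell(\nu)$.
\begin{compactitem}
\item[(i)] Assume that $c+\ell\geq 3$. Every planar completion of $\rho$ has index $d(\rho)$. Taking the grading is a bijection from the equivalence classes of planar completions of $\rho$ to the gradings of $\rho$.
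\item[(ii)] If $c=1$, two completions of $\rho$ of genus one with the same index are equivalent.
\end{compactitem}
\end{thm}

For the proof, we regard a completion as a meromorphic function $f$ on a compact connected curve, with monodromy $\rho$ at $0$, profile $\nu$ over $\infty$, and simple branching elsewhere. The sheets are labelled over a small positive real value.

Let $m_1,\ldots,m_c$ be the cycle lengths of $\rho$, and mark one element in each cycle. Labelling the sheets then amounts to numbering the zeros $a_1,\ldots,a_c$, with $a_i$ of order $m_i$, and choosing at each $a_i$ one of the $m_i$ directions along which $f$ is positive. We call this choice of directions a \emph{framing}. Along a path of framed functions the simple branch points move in $\CC^*$, so the completions at the two ends are equivalent. The index is the largest $e$ such that $f$ is an $e$th power, and the grading records the branch of $f^{1/e}$ on each sheet.

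\begin{proof}
(i) In genus zero we can write
$$f(z)=\kappa\,\frac{\prod_{i=1}^c(z-a_i)^{m_i}}{\prod_{s=1}^\ell(z-b_s)^{\nu_s}},$$
with $\kappa\neq 0$ and distinct $a_i,b_s\in\CC$. Hence the index is $d=d(\rho)$.

These parameters form a connected manifold. Modulo M\"obius transformations the family has dimension $c+\ell-2$, which is also the number of remaining critical points counted with multiplicity. Only finitely many covers have given degree and branch points. So a general member of the family has $c+\ell-2$ distinct critical values in $\CC^*$, all simple. Removing the other members removes a proper algebraic subset, which does not affect the components of this manifold or of its finite covering spaces.

Write $f(z)=u_i(z-a_i)^{m_i}+\cdots$ near $a_i$. A framing is a choice of an $m_i$th root of each $u_i$. The framed functions thus form a covering space whose fibers are principal homogeneous sets under $\prod_i\ZZ/m_i\ZZ$. Let $\epsilon_1,\ldots,\epsilon_c$ be the standard generators of this group. Let $\kappa$ turn around $0$, let $a_i$ turn around $b_s$, and let $a_i$ turn around $a_{i'}$. We find that the monodromy subgroup $M$ contains
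$$\epsilon_1+\cdots+\epsilon_c,\qquad \nu_s\epsilon_i,\qquad m_{i'}\epsilon_i+m_i\epsilon_{i'}.$$
We claim that $d\epsilon_i\in M$ for all $i$. It suffices to check this after localizing at each prime $q$. Number the cycles so that $m_1$ has the least $q$-adic valuation. After localizing, $m_i\epsilon_1=0$, so $m_1\epsilon_i\in M$ for all $i$. Together with $\nu_s\epsilon_i\in M$ this proves the claim.

Turning the framing at $a_i$ by one step changes the grading by one unit on the $i$th cycle. So all gradings occur in each fiber. By the claim, two framings with the same grading differ by an element of $M$. This proves (i).

(ii) Now $f$ is a function on an elliptic curve $E$, whose origin we take at the unique zero. Let $b_1,\ldots,b_\ell$ be the poles, and let $d=\gcd(\nu)$. By Abel's theorem, the index is $e$ if and only if the point $P=\sum_s(\nu_s/d)\,b_s$ has order exactly $d/e$.

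Every pair $(E,P)$ with $P$ of this order is isomorphic to $(\CC/(\ZZ+\tau\ZZ),\,e/d)$ for some $\tau$ in the upper half-plane. For given $(E,P)$ the possible tuples $(b_s)$ form a translate of a subtorus of $E^\ell$, which is connected because the integers $\nu_s/d$ have no common factor. The divisor determines $f$ up to a scalar, and rotating this scalar permutes the $n$ framings transitively. The condition that the points be distinct and the other branching simple removes an analytic subset from this connected family. So the framed functions of index $e$, if there are any, form a connected family.
\end{proof}

We record two consequences for a permutation $\om$ with two cycles and a planar completion $O$ of $\om$ with grading $\psi$. First, if $t=(x\,y)$ joins the two cycles, then $(t,O)$ is a completion of genus one of the long cycle $\om t$, and
\begin{equation}\label{eq:index}
\operatorname{index}(t,O)=\gcd\big(d(\om),\,\psi(x)-\psi(y)\big).
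\end{equation}
Second, a transposition which cuts $\om$ allows us to change the grading.

\begin{lemma}\label{lem:shift}
Let $(H,t)\sim(H',t')$ be tuples whose product $\om$ has two cycles. Suppose that $t'$ cuts a cycle of $\om$, and write $t'=(x\;x^{\om^\de})$ with $\de$ positive and minimal. Let $O,O'$ be planar completions of $\om$ whose gradings differ by a multiple of $\de$ on each cycle. Then $(H,t,O)\sim(H,t,O')$.
\end{lemma}

\begin{proof}
The permutation $\om t'$ has three cycles, and $d(\om t')=\gcd(d(\om),\de)$. The tuples $(t',O)$ and $(t',O')$ are planar completions of $\om t'$. Their gradings are the reductions of those of $O$ and $O'$ modulo $d(\om t')$, so they are equal. By Theorem~\ref{thm:gradings},
\[(H,t,O)\sim(H',t',O)\sim(H',t',O')\sim(H,t,O').\qedhere\]
\end{proof}

\section{Switches for constellations with few faces}\label{sec:switches}
Two constellations $H,H'$ are \emph{$F$-adjacent} if there are mobile transpositions $t,t'$ such that $(H,t)\sim(H',t')$ and the product of $(H,t)$ has fewer than $F$ cycles. Both constellations then have at most $F$ faces.

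\begin{thm}\label{thm:switches}
Let $F\geq 3$ have the same parity as $n-\sum_iv(\la^{(i)})$. Any two constellations of type $(\la^{(1)},\ldots,\la^{(k)})$ with at most $F$ faces are connected by a sequence of $F$-adjacencies.
\end{thm}

We first vary the last entry $\si$ alone, keeping the product $\ga$ of the others fixed. This is a problem about bipartite maps.

Take black and white vertices, each with a nonempty cyclically ordered set of half-edges, and with equally many half-edges of each color. A \emph{matching} of the black half-edges with the white ones gives a bipartite map, possibly disconnected. Label the edges by their white half-edges, and let $\ga$ and $\si$ be the rotations of the edges around the white and black vertices. The faces are the cycles of $\ga\si$.

The \emph{left face} of an edge $x$ is the cycle containing $x$, and its \emph{right face} is the cycle containing $x^{\ga^{-1}}$. Drawing an arc from the left face to the right face of each edge gives the \emph{dual digraph}. At each of its vertices the indegree equals the outdegree.

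A \emph{switch} of two edges $x,y$ exchanges their black half-edges. With $s=(x\,y)$, it replaces $\si$ by $\si^s$, and
\begin{equation}\label{eq:switch}
\ga\si^s=s^{\ga^{-1}}\cdot\ga\si\cdot s.
\end{equation}
Assume that the number of faces is at most $F$ and has the parity of $F$. We call the switch \emph{allowed} if there are at most $F-2$ faces, or the left faces of $x,y$ differ, or their right faces differ.

An allowed switch is an $F$-adjacency. Indeed one of $\ga\si s$ and $\ga s\si$ has fewer than $F$ cycles, and
$$(\si,s)\sim(s,\si^s)\sim(\si^s,s^{\si^s}),\qquad (\si,s^\si)\sim(s,\si)\sim(\si^s,s).$$

For the sake of the induction, we allow one edge to be \emph{fixed} in advance, provided that its ends are not both leaves. The other edges are \emph{free}. Every face is then incident to a free edge.

\begin{lemma}\label{lem:matchings}
Let $F\geq 3$. The matchings with at most $F$ faces which contain the fixed edge, if there is one, are connected by allowed switches of free edges.
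\end{lemma}

\begin{proof}
\emph{Step 1. Every such matching is connected to one which has at most $F-2$ faces or is a forest with $F$ trees.}

Suppose that there are $F$ faces. By \eqref{eq:switch}, switching edges with dual arcs $(A,B)$ and $(A',B')$ is allowed and removes two faces whenever
$$A\neq A',\qquad B\neq B',\qquad \{A,A'\}\neq\{B,B'\}.$$
We claim that two such free edges exist if the dual digraph has an arc which is not a loop.

Every such arc lies on a simple directed cycle. A simple cycle of length at least three contains two consecutive free arcs, and these will do. So assume that all simple cycles other than loops have length two. Then every arc has a reverse arc. Choose a free arc $(A,B)$ with $A\neq B$, and a third face $C$. If $C$ is adjacent to $A$, one of the two pairs $\{(B,A),(A,C)\}$ and $\{(C,A),(A,B)\}$ consists of free arcs and will do. The case where $C$ is adjacent to $B$ is symmetric. Otherwise take $(A,B)$ together with any free arc at $C$. This proves the claim.

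If all dual arcs are loops, the map has $F$ components, each with one face. If one of them is not a tree, switch a free edge on one of its cycles with a free edge of another component. This is allowed and merges the two components. The result has at most $F-2$ faces, or else it has $F$ faces and fewer components, and the claim applies.

\emph{Step 2. Let $b_1,w_1$ be free half-edges, black and white. Assume that their vertices are not the two ends of the fixed edge, or that there is only one black vertex. Then every matching is connected to one containing the edge $b_1w_1$.}

Apply Step 1, and suppose that $b_1w_1$ is not yet an edge. If there are at most $F-2$ faces, switch the edges at $b_1$ and $w_1$. Otherwise we have a forest, with at least $F$ black vertices. If $b_1$ and $w_1$ lie in the same tree, the path between their vertices contains a free edge. Switching it with a free edge of another tree gives a forest in which they lie in different trees. Once they do, the switch of the edges at $b_1$ and $w_1$ is allowed.

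\emph{Step 3. Induction on the number of free edges.}

If all black vertices are leaves, the map is a union of stars, one for each white vertex. With one star all switches are allowed. With several stars, the switches between different stars are allowed and generate all permutations of the free black half-edges. So we may assume that some black vertex is not a leaf.

Suppose that there is no fixed edge. Choose $b_1$ at such a vertex, and any $w_1$. By Step 2 we may fix the edge $b_1w_1$, and induction applies. If there is a fixed edge whose white end is a leaf, deleting it reduces the problem to the case of no fixed edge, with the same free edges.

So let $b_0w_0$ be the fixed edge, and let $w_1\neq w_0$ follow $w_0$ around its vertex. We choose a free half-edge $b_1$ as follows.
\begin{compactitem}
\item If there are several black vertices, take $b_1$ at a vertex other than that of $b_0$, such that these two vertices are not both leaves.
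\item If there is one black vertex, of degree at least four, take $b_1$ not adjacent to $b_0$ in the cyclic order.
\end{compactitem}
In the remaining case there is one black vertex, of degree at most three. Then there is only one matching, or there are two, of which one has at most two faces. By parity it has at most $F-2$ faces, so the switch between them is allowed.

By Step 2 it suffices to connect the matchings containing both $b_0w_0$ and $b_1w_1$. \emph{Fold} these two edges together across the corner between $w_0$ and $w_1$, and declare the resulting edge to be fixed. In terms of permutations, if $x$ and $y=x^\ga$ are the two edges, we delete $y$ from the cycles of $\ga$ and of $\si\cdot(x\,y)$. The new vertices and their cyclic orders depend only on $b_0,b_1,w_0$, and not on the rest of the matching.

By the choice of $b_1$, the face at this corner is not a digon, and the ends of the new edge are not both leaves. The fold removes two sides from that face. It preserves the number of faces and the faces on each side of every other edge. Hence it preserves allowed switches. There is one free edge fewer, and induction applies.
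\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:switches}]
We use induction on $k$, the case $k=0$ being trivial. Write a constellation with at most $F$ faces as $(H_1,\si)$, and let $F_1=F+v(\la^{(k)})$. Then $H_1$ has at most $F_1$ faces. By Lemma~\ref{lem:matchings}, the constellations with at most $F$ faces and a given $H_1$ are connected. By induction, it remains to lift each $F_1$-adjacency.

Let $(H_1,t)\sim(H_1',t')$ have a product $\om$ with fewer than $F_1$ cycles. Lemma~\ref{lem:EKS} gives $\si$ of type $\la^{(k)}$ such that $\om\si$ has fewer than $F$ cycles. Then
$$(H_1,\si,t^\si)\sim(H_1,t,\si)\sim(H_1',t',\si)\sim(H_1',\si,t'^{\,\si}),$$
so $(H_1,\si)$ and $(H_1',\si)$ are $F$-adjacent.
\end{proof}

\section{From gradings to braid orbits}\label{sec:orbits}
In this section we prove Theorem~\ref{thm:main}. We freeze all but $\ell+1$ of the transpositions. Thus, until the treatment of case (iii), we assume that $j=\ell+1$, and \eqref{eq:RH} reads
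$$n-\sum_iv(\la^{(i)})=3-2g.$$
By \eqref{eq:completion}, a normal factorization $(H,O)$ is of one of two kinds. Either $H$ has three faces and $O$ is planar, or $H$ has one face and $O$ has genus one. We call the second kind \emph{unicellular}.

If $g=0$ every constellation has at least three faces. By repeated use of Lemma~\ref{lem:EKS}, there is a constellation with exactly three faces if $g=0$, and with one face if $g>0$.

Let $H$ have three faces and product $\rho$, and let $\phi$ be a grading of $\rho$. By Theorem~\ref{thm:gradings}, the factorizations $(H,O)$ in which $O$ is a completion with grading $\phi$ exist and are all equivalent. We denote their class by $[H,\phi]$.

\begin{lemma}\label{lem:first}
Let $t=(x\,y)$ join two faces of $H$, with $\phi(x)=\phi(y)$. Then $\phi$ lifts to a grading of $\rho t$, and $(H,t,O)\in[H,\phi]$ for every planar completion $O$ of $\rho t$ whose grading is such a lift.
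\end{lemma}

\begin{proof}
Since $t$ preserves $\phi$, the map $\phi$ is a grading of $\rho t$ modulo $d(\rho)$. As $d(\rho)$ divides $d(\rho t)$, it can be lifted on each of the two cycles. The tuple $(t,O)$ is a planar completion of $\rho$ whose transpositions all preserve $\phi$.
\end{proof}

The following lemma removes the arithmetic obstruction.

\begin{lemma}\label{lem:two-faces}
Let $\mC=[H,\phi]$ be a class of full factorizations containing no unicellular one. Let $q$ be a prime dividing $d=d(\rho)$. At least two of the three faces of $H$ have the following property: adding to $\phi$, on this face only, any element of the $q$-primary part of $\ZZ/d\ZZ$ does not change the class.
\end{lemma}

\begin{proof}
For a face $A$, let $T_A$ be the set of transpositions which preserve $\phi$ and join the other two faces. Let $t\in T_A$ and $(H,t)\sim(H',t')$. The product $\om=\rho t$ has two cycles, one of which is $A$. By Lemma~\ref{lem:first}, $\mC$ contains a factorization $(H,t,O)\sim(H',t',O)$ with $O$ a planar completion of $\om$.

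Since $(H',t',O)$ is not unicellular, $t'$ cuts $\om$. Write $t'=(x\;x^{\om^\de})$ as in Lemma~\ref{lem:shift}. By Lemmas~\ref{lem:shift} and~\ref{lem:first}, adding a multiple of $\de$ to $\phi$ on $A$ does not change the class. So $A$ has the stated property unless all these numbers $\de$ are divisible by $q$. In that event all the transpositions $t'$ arising from $T_A$ preserve $\phi$ modulo $q$.

Suppose that this happens for two faces $A$ and $B$. Every level set of $\phi$ meets all three faces. Hence $T_A\cup T_B$ generates the group of all permutations preserving $\phi$, which contains the transpositions of a completion with grading $\phi$. By Corollary~\ref{cor:travel} the transpositions $t'$ generate $S_n$. This is impossible, as they preserve the nonconstant function $\phi$ modulo $q$.
\end{proof}

\begin{lemma}\label{lem:onto}
Let $\mC$ be a class of full factorizations containing no unicellular one. Then every constellation with at most three faces is the first part of a normal factorization in $\mC$. In particular, $g=0$.
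\end{lemma}

\begin{proof}
By Theorem~\ref{thm:normal}, $\mC=[H,\phi]$ for some $H$ and $\phi$. By Theorem~\ref{thm:switches}, it suffices to pass from such an $H$ to any $3$-adjacent $H'$. So let $(H,t)\sim(H',t')$, where $t=(x\,y)$ joins two faces of $H$.

Take the primes $q$ dividing $d(\rho)$ in turn. By Lemma~\ref{lem:two-faces}, the $q$-primary part of $\phi$ can be shifted arbitrarily on the face of $x$ or on the face of $y$. We use this to make the $q$-primary parts of $\phi(x)$ and $\phi(y)$ equal, without affecting the other primes. In the end $\phi(x)=\phi(y)$. By Lemma~\ref{lem:first}, $\mC$ then contains a normal factorization $(H,t,O)\sim(H',t',O)$.
\end{proof}

\begin{lemma}\label{lem:index-one}
If $g>0$, every class of full factorizations contains a unicellular factorization whose completion has index $1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:onto} the class contains a unicellular factorization $(H,O)$. Choose one whose index $e$ is minimal, and suppose that $e>1$. Let $\rho$ be the product of $H$ and let $\phi$ be the grading of $O$. We have $e<n$, because $\phi$ is preserved by a transposition.

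The transpositions $(x\;x^{\rho^e})$ generate the group of all permutations preserving $\phi$. By Corollary~\ref{cor:travel}, for one of them, say $t$, there is an equivalence $(H,t)\sim(H',t')$ in which $t'$ does not preserve $\phi$.

The product $\om=\rho t$ has cycles of lengths $e$ and $n-e$. So $d(\om)=e$, and $\phi$ is a grading of $\om$. Let $O_1$ be a planar completion of $\om$ with grading $\phi$. By \eqref{eq:index} and Theorem~\ref{thm:gradings}(ii), $O\sim(t,O_1)$.

If $t'$ joins the cycles of $\om$, then $(H',t',O_1)$ is unicellular, and its index is less than $e$ by \eqref{eq:index}. Otherwise $t'=(y\;y^{\om^\de})$, where $e$ does not divide $\de$. Let $O_2$ be a planar completion of $\om$ whose grading is $\phi$ shifted by $\de$ on one cycle. Lemma~\ref{lem:shift} gives $(H,t,O_1)\sim(H,t,O_2)$, and $(t,O_2)$ has index $\gcd(e,\de)<e$. Both cases contradict the minimality of $e$.
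\end{proof}

We can now prove that there is at most one class of full factorizations in each case of Theorem~\ref{thm:main}.\\

\noindent \textbf{Case (i).}
As $g=0$, there is no unicellular factorization. By Lemma~\ref{lem:onto}, any two classes of full factorizations can be written $[H,\phi]$ and $[H,\phi']$ with the same $H$.

Let $q$ be a prime dividing $d(\rho)$. By Lemma~\ref{lem:two-faces} there are \emph{distinct} faces $A$ and $A'$ such that the $q$-primary part of $\phi$ can be shifted on $A$, and that of $\phi'$ on $A'$. Add a constant to $\phi'$ so that the two $q$-primary parts agree on the third face, and then use these shifts to make them agree everywhere. Doing this for each prime in turn, we reach $\phi=\phi'$.\\

\noindent \textbf{Case (ii).}
As $\gcd(\nu)=1$, all indices equal $1$. By Theorem~\ref{thm:gradings}, the class of a normal factorization $(H,O)$ depends only on $H$.

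Suppose that $(H,t)\sim(H',t')$ is a $3$-adjacency. Its product has two cycles, by parity, and so has a planar completion $O$. Then $(H,t,O)$ and $(H',t',O)$ are equivalent normal factorizations. Theorems~\ref{thm:normal} and~\ref{thm:switches} conclude the argument.\\

\noindent \textbf{Case (iii).}
We may assume that $g>0$ and $\gcd(\nu)>1$. Here $j\geq\ell+3$ is the original number of transpositions, of which $j-\ell-1$ have been frozen in $H$. Let $\nu'$ be obtained from $\nu$ by replacing one part $m$ by the two parts $m-1$ and $1$.

Consider a class of full factorizations. By Lemma~\ref{lem:index-one} it contains a unicellular $(H,O)$ with $O$ of index $1$. By Theorem~\ref{thm:gradings}(i) applied to $\nu'$, the product of $H$ has a planar completion $(t_1,\ldots,t_\ell,\pi')$ with $\pi'$ of type $\nu'$. Its index is $1$, so it generates $S_n$. Write $\pi'=s\pi$, with $s$ a transposition and $\pi$ of type $\nu$. Then $(t_1,\ldots,t_\ell,s,\pi)$ is a completion of genus one and index $1$. By Theorem~\ref{thm:gradings}(ii), our class contains
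$$(H,t_1,\ldots,t_\ell,s,\pi).$$

Now unfreeze the transpositions in $H$. The tuple $(H,t_1,\ldots,t_\ell,\pi')$ is a full factorization with $j-1\geq\ell(\nu')+1$ mobile transpositions, and $\gcd(\nu')=1$. By case (ii), all such tuples are equivalent. A move past $\pi'$ lifts to two moves past $s$ and $\pi$. Therefore any two classes of full factorizations of passport $\Pi$ have representatives which differ only in the decomposition $\pi'=s\pi$.

In such a decomposition $s$ must join the two cycles of $\pi'$ whose lengths, $1$ and $m-1$, are not divisible by $\gcd(\nu)$. So $s$ is unique up to conjugation by a power of $\pi'$. These conjugations are realized by the moves $(s,\pi)\sim(\pi,s^\pi)\sim(s^\pi,\pi^{s^\pi})$, since $s^\pi=s^{\pi'}$. The two classes coincide.\\

\noindent \textbf{Existence.}
We again take $j=\ell+1$. Suppose that $g>0$. Choose $H$ with one face and product $\rho$, and let $t=(x\;x^\rho)$. Then $\rho t$ has a fixed point, so a planar completion $O$ of $\rho t$ has index $1$, and $(H,t,O)$ is full.

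Suppose that $g=0$. If a prime $q$ divides all the parts of $\nu$ and of $\la^{(i)}$, then every $f\in\mH(\Pi)$ has the form $z_i+R^q$. Since $f$ has further branch points, $\deg R>1$, and the monodromy group is imprimitive.

Conversely, suppose that there is no full factorization. Choose $H$ with three faces and product $\rho$. As $\sum_iv(\la^{(i)})=n-3$, the group $\langle H\rangle$ has at least three orbits, so its orbits are the faces. Call a grading modulo $e$ \emph{invariant} if $\langle H\rangle$ permutes its level sets. Since $[H,\phi]$ is never full, every grading $\phi$ becomes invariant modulo some divisor $e>1$ of $d(\rho)$. Indeed the orbits of the normal closure of the $t_i$ are then the level sets of such a reduction.

Let $L$ be the set of divisors of $d(\rho)$ for which an invariant grading exists. Let $\phi$ be invariant modulo $e$, and let $e'\in L$. On one face, the partitions into classes modulo $e$ and modulo $e'$ are both invariant, hence so is the partition modulo $\gcd(e,e')$. The action of $\langle H\rangle$ on the values of $\phi$ can be read on this face. So $\phi$ is invariant modulo $\gcd(e,e')$.

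It follows that the elements of $L\setminus\{1\}$ which are minimal for divisibility are pairwise coprime, and that every grading is invariant modulo one of them. By the Chinese remainder theorem, for one of them, say $e$, \emph{all} gradings modulo $e$ are invariant.

Shifting such a grading on a single face shows that the permutation of $\ZZ/e\ZZ$ induced by each $\si_i$ commutes with translations, so it is a translation. Let $q$ be a prime dividing $e$. Since $\rho$ translates by $1$, some $\si_i$ translates by an amount prime to $q$. Then $q$ divides all the parts of $\la^{(i)}$ and of $\nu$. This $\si_i$ is not a frozen transposition, because $n\geq 3$. The proof of Theorem~\ref{thm:main} is complete.\hfill$\square$\\

\noindent \textbf{Remark.}
If $g=0$, and $n$ is prime or $\gcd(\nu)=1$, then $j=\ell$ already suffices for uniqueness. In this case the constellation of a normal factorization has two faces and $d(\rho)=1$. The argument of case (ii) applies once Theorem~\ref{thm:switches} is known for $F=2=n-\sum_iv(\la^{(i)})$. Its proof carries over: Lemma~\ref{lem:EKS} gives the required exact number of cycles, and the maps in Lemma~\ref{lem:matchings} are all forests, so that Step 1 is not needed.

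\section{Polynomials and rational functions}\label{sec:poly}

\begin{proof}[Proof of Corollary~\ref{cor:cycle}]
Use braid moves to put the transpositions last and the other cycle types in a fixed order. Append the inverse of the long cycle, and apply Theorem~\ref{thm:main} with $\nu=(n)$. The two covers lie in one component, so the factorizations are related by braid moves and a simultaneous conjugation. The conjugating element centralizes the long cycle, hence is a power of it. Conjugation by the product is realized by the full twist.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
An indecomposable polynomial has a primitive monodromy group, and a primitive group containing a transposition is $S_n$. A homeomorphism of the target brings the critical values of one polynomial to those of the other, matching the profiles. By Theorem~\ref{thm:main}(i) with $\nu=(n)$, the resulting covers lie in the same component, so they are topologically equivalent.

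For the second assertion, let there be $r>n/2$ finite critical values. The numbers $v(\la)$ of their profiles add up to $n-1$. If at most one value were simple, we would have $n-1\geq 2r-1$, which is false. Moreover a composition of polynomials of degrees $a,b\geq 2$ has at most $a+b-2\leq ab/2$ finite critical values. So the first assertion applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Along a path in $\mH(\Pi)$ the canonical decomposition varies continuously. The branch points of $Q$ do not move, so $Q$ stays constant up to isomorphism, and so do the profiles of $R$ over $Q^{-1}(Z)$. The condition is therefore necessary.

Conversely, let $Q\circ R$ and $Q\circ R'$ satisfy it. The normal closure of the transpositions induces the symmetric group on each block, so $R$ and $R'$ have full symmetric monodromy. Each has exactly $j$ branch points outside $Q^{-1}(Z)$, all simple. Over a pole of $Q$, their fibers have at most $\ell(\nu)<j$ points. By Theorem~\ref{thm:main}(i), they belong to one component of the Hurwitz space with special points $Q^{-1}(Z)$.

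This component is a connected complex manifold, on which the simple branch points are local coordinates. The locus where two of them have the same image under $Q$ is a proper analytic subset. So $R$ can be joined to $R'$ by a path avoiding it. Composing this path with $Q$ gives the required path in $\mH(\Pi)$.
\end{proof}

\end{document}
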